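\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Time-periodic advection changes the critical dimension\\ for extremal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extremal time-periodic solution of
\[ u_t-\Delta u+c(x,t)\cdot\nabla u=\lambda\, m(x,t)f(u) \]
with Dirichlet conditions in a bounded domain of $\IR^N$. Here $f(u)$ is $(1-u)^{-2}$, $e^u$ or $(1+u)^p$, and we put $q=\frac23$, $1$ or $\frac p{p-1}$ respectively. Steady advection leaves the range of regularity $N<4q+2+4\sqrt q$ unchanged. We show that this fails for smooth time-periodic advection. The extremal solution has no interior singularity when $N\le 4q$, which covers the planar MEMS model and the three-dimensional explosion problem. For $p$ close to $1$, it can be singular in every dimension $N\ge 4q+\eps$. The regularity proof rests on a new Liouville theorem for self-similar blow-up profiles that satisfy a Hardy inequality.
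\end{abstract}

\section{Introduction}

The nonlinear eigenvalue problem
\[
(S)_\lambda\qquad -\Delta u+c(x)\cdot\nabla u=\lambda f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\]
posed in a smooth bounded domain $\Omega\subset\IR^N$, describes a MEMS device when $f(u)=(1-u)^{-2}$ and thermal explosion in a flow when $f(u)=e^u$. The third classical nonlinearity is $f(u)=(1+u)^p$, $p>1$. Throughout, $f$ is one of these three, and
\[ q:=\frac{f'^2}{ff''}=\frac23,\quad 1,\quad \frac p{p-1}\qquad\mbox{respectively.} \]
For $c=0$, the extremal solution is smooth if
\[ N<N_{JL}:=4q+2+4\sqrt q , \]
and it is singular in the ball otherwise; see \cite{JL,CR,BV,GG}. For MEMS this means $N\le7$, and for the exponential $N\le9$.

Berestycki, Kiselev, Novikov and Ryzhik \cite{BKNR} raised the question of the effect of advection. Cowan and Ghoussoub \cite{CG} proved that the MEMS threshold does not move, by deriving a Hardy inequality from the principal eigenfunction of the linearization. They pointed out that the same holds for the other two nonlinearities; see also \cite{LYZ}. The theorem of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} on general nonlinearities in dimensions $N\le 9$ has likewise been extended to steady advection by Erneta \cite{Er}.

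In this paper the flow and the voltage oscillate in time:
\[
(T)_\lambda\qquad\left\{
\begin{array}{rcll}
u_t-\Delta u+c(x,t)\cdot\nabla u&=&\lambda\, m(x,t)f(u)&\mbox{in }\Omega\times\IR,\\
u&=&0&\mbox{on }\partial\Omega\times\IR,\\
u(x,t+T)&=&u(x,t),
\end{array}\right.
\]
where $c$ and $m>0$ are smooth on $\overline\Omega\times\IR$ and $T$-periodic. Sub- and supersolutions (see \cite{He}) give the usual picture. There is $\lambda^*\in(0,\infty)$ such that $(T)_\lambda$ has a minimal smooth solution $u_\lambda\ge0$ for $\lambda<\lambda^*$, and no smooth solution for $\lambda>\lambda^*$. The solution $u_\lambda$ is the large time limit of the evolution started from rest. It increases with $\lambda$, and $u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ is the \emph{extremal solution}.

A priori bounds for periodic solutions go back to Esteban \cite{Es}. By Quittner's Liouville theorem \cite{Qu} they hold for all Sobolev subcritical powers, that is, for $N<4q-2$. We know of no regularity result for $u^*$ in the supercritical range. Our first result covers two more dimensions.

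\begin{thm}\label{main}
If $N\le4q$, then $u^*$ is smooth in $\Omega\times\IR$. If moreover $\Omega$ is uniformly convex, and $c=0$ and $m=m(t)$ near $\partial\Omega$, then $u^*$ is smooth in $\overline\Omega\times\IR$.
\end{thm}

The condition reads $N\le2$ for MEMS, $N\le4$ for the exponential, and $(N-4)p\le N$ for powers. The steady theory suggests that it could be improved to $N<N_{JL}$. This is false.

\begin{thm}\label{counter}
For every $\eps>0$ there is $p_\eps>1$ with the following property. Let $f(u)=(1+u)^p$ with $1<p<p_\eps$, let $N\ge4q+\eps$, and let $\Omega$ be a ball and $m=1$. Then there are $T>0$ and a smooth $T$-periodic vector field $c$, vanishing near $\partial\Omega$, for which $u^*$ is unbounded at the center of the ball.
\end{thm}

For instance, if $p=1+4/j$ with $j$ a large integer, then interior regularity holds for all periodic advections \emph{if and only if} $N\le4q$. The number of dimensions lost, compared with steady advection, tends to infinity with $j$.

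\begin{remark}\rm
For $(S)_\lambda$, semi-stability gives an inequality at each point and each scale. For $(T)_\lambda$ it only says that a perturbation is not amplified over a whole period. A solution can blow up at one point and become smooth again at once, as do the peaking solutions of Galaktionov and V\'azquez \cite{GV}. What matters is whether such an event multiplies the $L^1$ norm of a perturbation by a finite or an infinite factor. We show that the factor is infinite when $N\le4q$, and that it can be finite just above this value.
\end{remark}

\section{A Hardy inequality and self-similar profiles}

In this section and the next we put $b=q-1$ and
\[ h(u)=1+bu,\qquad E(u)=h(u)^{1/b}\quad(E(u)=e^u\mbox{ if }b=0). \]
After multiplying $u$ and $\lambda$ by constants, we may assume that $f=hE$. Then $f'=qE$, and $F=h^2E/(1+2b)$ is a primitive of $f$. We also set
\[ g=f-h,\quad D=N+2-4q,\quad \cL=\Delta-\tfrac12y\cdot\nabla,\quad d\gamma=(4\pi)^{-N/2}e^{-|y|^2/4}dy. \]
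The backward self-similar solutions of $u_t-\Delta u=f(u)$ correspond to the solutions of $\cL w+g(w)=0$. In this section, integrals, norms and scalar products refer to $\gamma$.

\begin{thm}\label{liou}
Let $N\le4q$. Let $w\in H^1(\gamma)$, with $h(w)\ge0$ and $E(w)\in L^1(\gamma)$, solve $\cL w+g(w)=0$ in the sense of distributions in $\IR^N$. If
\begin{equation}\label{hardy}
\int f'(w)\psi^2\le\int|\nabla\psi|^2+\frac N2\int\psi^2\qquad\forall\psi\in C_c^\infty(\IR^N),
\end{equation}
then $w$ is constant.
\end{thm}

The instability of nonconstant profiles is studied in \cite{WWW,GL}, following Colding and Minicozzi \cite{CM}. Here we need it in quantitative form. We combine the test functions $y\cdot\nabla w$, as in \cite{CFRS}, and $g(w)$, as in \cite{CR}. Identity (\ref{poh}) below is the Pohozaev identity of Giga and Kohn \cite{GK}, and (\ref{unc}) is a Gaussian relative of the second order uncertainty principle of \cite{CFL}.

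\begin{proof}
\emph{Step 1: integrability.} By Fatou's lemma, (\ref{hardy}) holds on $H^1(\gamma)$. Since $f=hE$, the equation can then be tested with any function in $H^1(\gamma)$.

For $k>0$ in the domain of $f$, let $\psi_k$ equal $f$ up to $k$ and its tangent line beyond $k$. Put $\xi_k(w)=\int_0^w\psi_k'^2$ and $t=h\psi_k'/\psi_k$. Then
\[ \xi_k'=t^2\,\psi_k^2/h^2,\qquad (\psi_k^2/h)'=(2t-b)\,\psi_k^2/h^2 . \]
The function $t$ takes values in $[b^+,q]$. On this interval $t^2\le\frac{q^2}{q+1}(2t-b)$, as one checks at the endpoints. Hence $g\xi_k\le f\xi_k\le\frac q{q+1}f'\psi_k^2$ for $w\ge0$, while $g\xi_k\le C(1+w^2)$ for $w\le0$. Therefore
\[ \int|\nabla\psi_k(w)|^2=\int g(w)\xi_k(w)\le C+\frac q{q+1}\int f'(w)\psi_k(w)^2 . \]
Combine this with (\ref{hardy}). Since $f'\to\infty$ as $f\to\infty$, both sides are bounded uniformly in $k$. Thus $g=g(w)\in H^1(\gamma)$ and $f'f^2\in L^1(\gamma)$. Expanding in Hermite polynomials, we get $w\in H^3(\gamma)$. In particular
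\[ Z:=y\cdot\nabla w=2(\Delta w+g)\in H^1(\gamma). \]

\emph{Step 2: identities.} Suppose $w$ is not constant. Multiply $\gamma$ by a constant so that $\|\nabla w\|=1$, and write $X=\|g\|^2$ and $2\zeta=\|Z\|^2$. The symmetric operator $M=\cL+f'(w)-q$ satisfies
\[ Mh=g,\qquad MZ=-2g . \]
Hence $\langle Z,g\rangle=-2\langle g,h\rangle=-2b$. On the other hand,
\[ \langle Z,g\rangle=\int\nabla Z\cdot\nabla w=1+\int D^2w(y,\nabla w)=1+\frac12\int\Big(\frac{|y|^2}2-N\Big)|\nabla w|^2 . \]
It follows that
\begin{equation}\label{poh}
\int D^2w(y,\nabla w)=-(2b+1),\qquad \int|y|^2|\nabla w|^2=2D .
\end{equation}
In particular $0<D\le2$ and $\delta:=D-\zeta\ge0$.

Bochner's formula gives $\|D^2w\|^2=X-\frac12$. From $\Delta w=Z/2-g$ we get $\|\Delta w\|^2=\zeta/2+2b+X$ and $\langle\Delta w,Z\rangle=\zeta+2b$. Now integrate the inequality $N|S|^2\ge({\rm tr}\,S)^2$ for $S=D^2w+\frac\kappa2(y\otimes\nabla w+\nabla w\otimes y)$, $\kappa\in\IR$:
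\[ N\big[X-\tfrac12-2\kappa(2b+1)+\kappa^2(D+\zeta)\big]\ge\tfrac\zeta2+2b+X+2\kappa(\zeta+2b)+2\kappa^2\zeta . \]
For $N\ge2$ this rearranges to
\begin{equation}\label{unc}
X\ge1+4q\kappa-2D\kappa^2-\frac\delta{N-1}\Big[\frac12+2\kappa-(N-2)\kappa^2\Big].
\end{equation}

For $\tau\ge\frac N2-q$, the form $Q(\psi)=\int|\nabla\psi|^2+(q+\tau-f'(w))\psi^2$ is nonnegative. We have $Q(Z)=2\tau\zeta-4b$ and $Q(Z,g)=2(X-b\tau)$. Testing the equation with $g$ and with truncations of $f'g$ gives
\[ X=1+q\int(E-1)|\nabla w|^2,\qquad \int f'g^2=q\int\big((q+1)E^2-qE\big)|\nabla w|^2 . \]
Since $g'=qE-b$, we obtain
\[ Q(g)=\tau X+1-q\int(E-1)^2|\nabla w|^2\le\tau X+1-\frac{(X-1)^2}q . \]
The Cauchy--Schwarz inequality for $Q$ now yields
\begin{equation}\label{cs}
(X-b\tau)^2\le\Big(\frac{\tau\zeta}2-b\Big)\Big(\tau X+1-\frac{(X-1)^2}q\Big),
\end{equation}
where both factors on the right are nonnegative.

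\emph{Step 3: the case $q\ge1$.} Here $D>0$ forces $N\ge3$. Let $d=1+q^2-X$. Taking $\kappa=q/2$ in (\ref{unc}) gives $d\le\frac\delta2(\frac12+q-\frac{q^2}4)\le\frac58q\delta$. Taking $\tau=q$ in (\ref{cs}) gives
\[ (q+1-d)^2\le(1-q\delta/2)(q+1+qd). \]
This is impossible if $d\le0$. If $d>0$, it implies
\[ (q+1-d)^2-(1-\tfrac45d)(q+1+qd)\le0 . \]
At $q=1$ the left side equals $2-\frac{17}5d+\frac95d^2>0$. For $q\ge1$ its $q$-derivative is at least $3-\frac{11}5d+\frac45d^2>0$. This is a contradiction.

\emph{Step 4: the case $q=\frac23$.} By adding a dummy variable we may assume $N=2$, so $D=\frac43$. We know that $X\ge\frac12$, and (\ref{unc}) with $\kappa=0$ gives $\zeta\le2X-\frac23$. Then (\ref{cs}) with $\tau=\frac13$ gives
\[ (X+\tfrac19)^2\le\tfrac13(X+\tfrac23)\big(\tfrac X3+1-\tfrac32(X-1)^2\big). \]
But $X+\frac23<2(X+\frac19)$ for $X\ge\frac12$, and $\frac X3+1-\frac32(X-1)^2<\frac32(X+\frac19)$ for all $X$. This is again a contradiction.
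\end{proof}

\section{Proof of Theorem \ref{main}}

The main estimate is local and does not involve periodicity.

\begin{thm}\label{local}
Let $N\le4q$ and $\Lambda\ge1$. Let $u,\phi$ be smooth in $B_4\times(-4,4)$, with $h(u)>0$, $E(u)\ge1/\Lambda$, $\phi\ge1$, $\sup_t\int_{B_4}\phi\,dx\le\Lambda$, and
\[ |u_t-\Delta u-f(u)|\le\Lambda(|\nabla u|+h(u)),\qquad \phi_t-\Delta\phi\ge f'(u)\phi-\Lambda|\nabla\phi| . \]
Then $E(u(0,0))\le C(N,q,\Lambda)$.
\end{thm}

We put $\omega=\log\phi$. Constants below do not depend on $u$ or $\phi$. The first lemma is a time-dependent version of the main estimate of \cite{CG}.

\begin{lemma}\label{high}
Let $b\ge0$, and let $(\cA,d\mu)$ be $(\Delta,dx)$ or $(\cL,d\gamma)$. Let $\zeta\ge0$ be smooth with compact support in space-time. Suppose that near this support
\[ |u_t-\cA u-f(u)|\le C(|\nabla u|+h(u)),\qquad \omega_t-\cA\omega\ge qE(u)+|\nabla\omega|^2-C|\nabla\omega| . \]
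Then, with $\Xi=1+|\omega|+(|\nabla\zeta|+|\zeta_t|)/\zeta$,
\[ \iint\zeta\,E(u)^{2b+3/2}\,d\mu\,dt\le C\iint\zeta\,\big(u_t^2+\Xi^{8b+6}\big)\,d\mu\,dt . \]
\end{lemma}

\begin{proof}
The function $z=\log E(u)$ satisfies $z_t-\cA z=E+b|\nabla z|^2+O(1+|\nabla z|)$. Let $\beta=b+\frac14$ and $\kappa=b+\frac12$. Then
\[ (\partial_t-\cA-2\beta\nabla z\cdot\nabla)(\omega-\kappa z)\ge\tfrac12E+|\nabla\omega|^2-2\beta\nabla z\cdot\nabla\omega+\kappa^2|\nabla z|^2-C(1+|\nabla z|+|\nabla\omega|). \]
The quadratic form in $(\nabla\omega,\nabla z)$ is positive definite. Multiply by $\zeta E^{2\beta}$ and integrate by parts in space and time. Since $z_t=E^{-b}u_t$, we get
\[ \iint\zeta E^{2b+3/2}\le C\iint\zeta\big(E^{2b+1/2}\,\Xi^2+E^{b+1/2}|u_t|\,\Xi\big). \]
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{energy}
Under the hypotheses of Theorem \ref{local}, the function $u^2+|\nabla u|^2+F(u)$ is bounded in $L^1(B_3\times(-3,3))$.
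\end{lemma}

\begin{proof}
Let $\xi$ be a space-time cutoff and let $k$ be large. Testing with $\xi^{k-2}u$ and with $\xi^ku_t$ gives
\begin{align*}
\iint\xi^{k-2}|\nabla u|^2&\le C\iint\xi^{k-4}(1+u^2+|u|f(u)),\\
\iint\xi^ku_t^2&\le C\iint\xi^{k-2}(|\nabla u|^2+F(u)+h(u)^2).
\end{align*}
If $b\ge0$, both right sides are at most $C\iint\xi^{k-4}E^{2b+5/4}$. Lemma \ref{high} with $\zeta=\xi^k$, the bound $\omega^{8b+6}\le C\phi$ and Young's inequality then give $\iint\xi^kE^{2b+3/2}\le C$. If $b=-\frac13$, then $u$ is bounded, and testing the inequality for $\omega$ with $\xi^2$ gives $\iint\xi^2E\le C$. In both cases the lemma follows.
\end{proof}

We pass to similarity variables \cite{GK}. Given a center $(x_0,t_0)$ with $|x_0|\le1$ and $|t_0|\le\frac32$, define $w(y,s)$ for $s\ge0$ by
\[ x=x_0+e^{-s/2}y,\qquad t=t_0-e^{-s},\qquad E(w(y,s))=e^{-s}E(u(x,t)). \]
Regarding $\omega$ as a function of $(y,s)$, we have
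\begin{align}
w_s&=\cL w+g(w)+P,\qquad |P|\le\Lambda e^{-s/2}(|\nabla w|+h(w)),\label{weq}\\
\omega_s&\ge\cL\omega+qE(w)+|\nabla\omega|^2-\Lambda e^{-s/2}|\nabla\omega| .\label{oeq}
\end{align}
Fix a smooth log-concave cutoff $\eta$ supported in $\overline B_1$, equal to $1$ on $B_{1/2}$ and to $e^{-1/(1-|x|)}$ near $\partial B_1$. Let $\gamma_s$ be the probability measure proportional to $\eta(e^{-s/2}y)\,d\gamma$. From now on, spatial integrals, norms and means $\bar w$ refer to $\gamma_s$, and $h,E,f,F$ are evaluated at $w$. Log-concavity gives the Poincar\'e inequality $\|\psi-\bar\psi\|^2\le2\|\nabla\psi\|^2$; see \cite{BL}.

We write $\cR$ for any function of $s$ such that $\int_s^\infty|\cR|\le Ce^{-s/3}$. Derivatives of the cutoff are supported where the Gaussian is at most $\exp(-e^s/16)$. By Lemma \ref{energy} and the bound on $\phi$, all the terms they produce below are of the form $\cR$. Define
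\[ \cE(s)=\int\Big(\frac12|\nabla w|^2-F+w+\frac b2w^2\Big),\qquad \Phi(s)=\int\omega . \]
From (\ref{oeq}), Jensen's inequality and $\int\phi\,d\gamma_s\le Ce^{Ns/2}$, we get
\begin{equation}\label{Phi}
\Phi'\ge q\int E+\frac12\|\nabla\omega\|^2+\cR,\qquad 0\le\Phi(s)\le\frac N2s+C .
\end{equation}
If $b\le0$, the Poincar\'e inequality gives
\begin{equation}\label{coer}
\cE\ge\frac16\|\nabla w\|^2+\bar w+\frac b2\bar w^2-\int F .
\end{equation}
If $b>0$, testing (\ref{weq}) with $h$ gives
\begin{equation}\label{lev}
2b\,\cE+1=\int F-\int h\,(w_s-P)+\cR .
\end{equation}
Since $F$ is then superquadratic in $h$, it follows that
\begin{equation}\label{lev2}
\|\nabla w\|^2+\|h\|^2\le C\big(1+\cE^++\|w_s\|^2+\|P\|^2\big)+\cR\qquad(b>0).
\end{equation}

\begin{lemma}\label{mono}
There is $s_0$ such that, for every center and all $s\ge s_0$,
\[ \cE\le C,\qquad \cE'\le-\tfrac14\|w_s\|^2+\cR,\qquad \|P\|^2=\cR,\qquad \bar w\le Ce^{-s/6}. \]
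\end{lemma}

\begin{proof}
By (\ref{weq}), $\cE'\le-\frac12\|w_s\|^2+\|P\|^2+\cR$.

If $b\le0$, the bound $E(u)\ge1/\Lambda$ gives $h+w^-\le Ce^{s/3}$. Also $F\le C(1+E)$, and $e^{-s}\int E=\cR$ by (\ref{Phi}). Thus (\ref{coer}) gives $\|P\|^2\le Ce^{-s}\cE^++\cR$. If $b>0$, then (\ref{lev2}) gives $\|P\|^2\le Ce^{-s}(\cE^++\|w_s\|^2)+\cR$ for large $s$.

In both cases $\cE'\le-\frac14\|w_s\|^2+Ce^{-s}\cE^++\cR$ for large $s$. The first two claims follow from Gronwall's lemma and Lemma \ref{energy}. So does the third if $b\le0$. If $b>0$, the smoothness of $u$ gives $\cE(\infty)=-1/(2b)$. Hence $\int_{s_0}^\infty\|w_s\|^2\le C$, and the third claim follows too.

Finally, $g(w)\ge w$ by convexity, so $\bar w'\ge\bar w-\|P\|+\cR$. As $\bar w\le0$ for large $s$, we get $\bar w(s)\le\int_s^\infty e^{s-\sigma}(\|P\|+|\cR|)\,d\sigma\le Ce^{-s/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
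Suppose that $E(u_k(0,0))\to\infty$ along a sequence. Take as center a maximum point $(x_k,t_k)$ of $(1-\max\{|x|,|t|^{1/2}\})^2E(u_k)$ on $\overline B_1\times[-1,1]$, and put $e^L=E(u_k(x_k,t_k))$. We mostly drop the index $k$. Then $L\to\infty$. The functions $\hat u$ defined by
\[ E(\hat u(x,t))=e^{-L}E\big(u(x_k+e^{-L/2}x,\,t_k+e^{-L}t)\big) \]
satisfy $\hat u(0,0)=0$, and $E(\hat u)\le4$ on sets exhausting $\IR^{N+1}$.

\emph{Step 1: the energy stays bounded below.} We claim that
\begin{equation}\label{diss}
\int_{s_0}^L\|w_s\|^2\le C,\qquad\mbox{and}\qquad \int_L^\infty\|w_s\|^2\ge c_0>0\quad\mbox{if }b>0 .
\end{equation}
Let $b>0$. The first bound has been proved. By interior estimates $\hat u$ is uniformly continuous near $(0,0)$. Hence, for each large fixed $\sigma$ and all large $k$, we have $\frac12\le e^{b\sigma}h(w(\cdot,L+\sigma))\le4^b$ on $B_1$. Using two such values of $\sigma$ gives the second bound.

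Let $b\le0$. Harnack's inequality for $E^{-1}(4)-\hat u$ shows that $|w|\le C_R$ on $B_R\times[L,L+1]$ for every $R$ and large $k$. By the Poincar\'e inequality, $|\bar w|\le C_\delta+\delta\|\nabla w\|$ on $[L,L+1]$ for every $\delta>0$. Take a fixed bump function $\chi\ge0$ on this interval with $\chi'^2\le C\chi$. We have $F\le C(1+f)$ and $\int f=\bar w'+1+b\bar w-\bar P+\cR$. Therefore
\[ \int\chi\int F\le C+C\int\chi^{1/2}\|\nabla w\| . \]
Now (\ref{coer}) gives $\int\chi\,\cE\ge-C$, and (\ref{diss}) follows from Lemma \ref{mono}.

\emph{Step 2: choice of a scale.} Let $\Psi(s)=\Phi(s)+\int_0^s|\cR|$, with $\cR$ as in (\ref{Phi}), so that $\Psi$ is nondecreasing. Let $s_k$ maximize
\[ \Psi(s)+\sqrt L\int_{s_0}^s\|w_s\|^2-\Big(\frac N2+L^{-1/4}\Big)s \]
on $[\sqrt L,L]$. Comparing with $s=\sqrt L$ and using (\ref{Phi}) and (\ref{diss}), we find $s_k\le CL^{3/4}$. Hence, for every fixed $S$,
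\begin{equation}\label{window}
\int_{s_k}^{s_k+S}\|w_s\|^2\to0,\qquad \Psi(s_k+S)-\Psi(s_k)\le\frac N2S+o(1).
\end{equation}

\emph{Step 3: compactness.} On $(s_k,s_k+3)$ the function $v=\omega-\Phi(s_k)$ has bounded mean, and $\int\|\nabla v\|^2ds\le C$. For $j\ge2$, (\ref{oeq}) gives
\[ \frac d{ds}\int v|v|^{j-1}\ge\int\Big(\frac j2|v|^{j-1}|\nabla v|^2-j(j-1)|v|^{j-2}|\nabla v|^2-C|v|^{j-1}\Big)+\cR . \]
The Poincar\'e inequality for $v|v|^{(j-1)/2}$ gives
\[ \int|v|^{j+1}\le C\int|v|^{j-1}|\nabla v|^2+C|\bar v|^{j+1}. \]
By induction, $\iint(|v|^j+|v|^{j-2}|\nabla v|^2)$ is bounded on interior subintervals, for every $j$. If $b\ge0$, we apply Lemma \ref{high} to $w$ and $v$, with $\zeta$ equal to $\eta(e^{-s/2}y)$ times a cutoff in $s$. This bounds $\iint E^{2b+3/2}$ on $[s_k+1,s_k+2]$.

We can therefore choose $\sigma_k\in[s_k+1,s_k+2]$ such that, at $s=\sigma_k$, the quantities $\|w_s\|$, $\|P\|$ and the remainders $\cR$ tend to zero, and
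\begin{equation}\label{slice}
\int E\le C,\qquad \int E^{2b+3/2}\le C\quad\mbox{if }b\ge0 .
\end{equation}
Integrating (\ref{weq}) also gives $\int f-\bar h\to0$ there. The functions $w_k=w(\cdot,\sigma_k)$ are bounded in $H^1(\gamma_{\sigma_k})$, for the following reasons.
\begin{itemize}
\item If $b>0$, this follows from (\ref{lev2}).
\item If $b<0$, then $0\le\bar h\le C$, so $\bar w$ is bounded and we use (\ref{coer}).
\item If $b=0$, then $\int e^w\to1$ and $\int e^{3w/2}\le C$, so the measure of $\{w\ge-1\}$ is bounded below. Hence $-1-C\|\nabla w\|\le\bar w\le C$, and we use (\ref{coer}) again.
\end{itemize}
Along a subsequence, $w_k\to W\in H^1(\gamma)$ in $L^2_{loc}$ and almost everywhere. By (\ref{slice}), $E(W)\in L^1(\gamma)$ and $f(w_k)$ is uniformly integrable. Thus $\cL W+g(W)=0$. By (\ref{window}), $w(\cdot,s_k+\sigma)\to W$ in $L^2_{loc}$, locally uniformly in $\sigma\ge0$.

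\emph{Step 4: the Hardy inequality.} Let $\psi\in C_c^\infty(\IR^N)$. Multiplying (\ref{oeq}) by $\psi^2$ and completing the square, we get
\[ \frac d{ds}\int\omega\psi^2\ge\int f'(w)\psi^2-\|\nabla\psi\|^2-o(1). \]
For $S\ge1$, (\ref{Phi}) and (\ref{window}) provide times $s'\in[s_k,s_k+1]$ and $s''\in[s_k+S+1,s_k+S+2]$ at which $\|\nabla\omega\|^2\le CS$. At these times $\int\omega\psi^2=\Phi\|\psi\|^2+O(\sqrt S)$. Integrate from $s'$ to $s''$ and use (\ref{window}) and Fatou's lemma:
\[ S\int f'(W)\psi^2\,d\gamma\le(S+2)\int\Big(|\nabla\psi|^2+\frac N2\psi^2\Big)d\gamma+C_\psi\sqrt S . \]
Letting $S\to\infty$ gives (\ref{hardy}). By Theorem \ref{liou}, $W$ is a constant zero of $g$. So either $W=0$, or $b>0$ and $h(W)=0$.

\emph{Step 5: both constants are excluded.} Suppose $b>0$ and $h(W)=0$. Then $\int F(w_k)\to0$ by (\ref{slice}), and (\ref{lev}) gives $\cE(\sigma_k)\to-1/(2b)$. But Lemma \ref{mono} and (\ref{diss}) give $\cE(\sigma_k)\ge-1/(2b)+c_0/4-o(1)$, a contradiction.

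Suppose $W=0$. Consider the later center $(x_k,t_k+\frac12e^{-\sigma_k})$. At the time $t_k-e^{-\sigma_k}$, its rescaled solution, written in the old variable $y$, is
\[ \tilde w=(3/2)^b\,w_k+E^{-1}(3/2). \]
Its measure has density proportional to $e^{|y|^2/12}$ with respect to $\gamma_{\sigma_k}$, and $e^{|y|^2/12}\in L^2(\gamma)$. So the mean of $\tilde w$ tends to $E^{-1}(3/2)>0$. This contradicts the last bound of Lemma \ref{mono}.
\end{proof}

To deduce Theorem \ref{main}, let $\lambda^*/2<\lambda<\lambda'<\lambda^*$ and $\phi=u_{\lambda'}-u_\lambda>0$. By convexity,
\[ \phi_t-\Delta\phi+c\cdot\nabla\phi\ge\lambda mf'(u_\lambda)\phi\ge0 . \]
Let $B\Subset\Omega$ be a ball of radius $4\rho$. The Dirichlet Green function of $\partial_t-\Delta+c\cdot\nabla$ is bounded below on $B\times B$ for time lags in $[1,1+T]$. By periodicity,
\[ \sup_t\int_B\phi\,dx\le C\inf_{B\times\IR}\phi , \]
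with $C$ independent of $\lambda$ and $\lambda'$. Normalize this infimum to $1$, define $u$ by $E(u)=\rho^2\lambda mE(u_\lambda)$, and rescale $B$ parabolically to $B_4$. The hypotheses of Theorem \ref{local} then hold around every time, with $\Lambda$ independent of $\lambda$. Hence $f(u_\lambda)$ is locally bounded uniformly in $\lambda$, and $u^*$ is smooth in $\Omega\times\IR$.

Under the additional hypotheses, apply the moving plane method in small boundary caps to the evolution started from rest. It shows that $u_\lambda$ is nondecreasing along inner normals in a fixed neighborhood of $\partial\Omega$. The interior bound is then global. \qed

\section{Proof of Theorem \ref{counter}}

We return to $f(u)=(1+u)^p$. If $N\ge N_{JL}$ we take $c=0$. The minimal solutions are then steady, and in the unit ball $u^*=|x|^{-2/(p-1)}-1$; see \cite{BV}. So let $4q+\eps\le N<N_{JL}$, and put
\[ a=\frac2{p-1},\qquad D=N-2-2a,\qquad A=a(a+D). \]
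For $a$ large we have $2+\eps\le D\le3\sqrt a$. All limits below are taken as $a\to\infty$, uniformly in such $D$.

We use the following known result. For $4q-2<N<N_{JL}$, the equation $\cL w-\frac a2w+w^p=0$ has a smooth, positive, radially decreasing solution that meets the singular solution $A^{a/2}|y|^{-a}$ exactly twice (Lepin \cite{Le}; see also \cite{GV,NS}). Moreover $|y|^aw$ has a positive limit at infinity, and $|y|w'/w\to-a$ \cite[Lemma 2.1]{PQ}. Write
\[ |y|^2=2De^{2\sigma},\qquad w=A^{a/2}|y|^{-a}v(\sigma),\qquad \theta=v^{p-1},\qquad Y=-\frac{v'}{av}. \]
Then $\theta'=-2Y\theta$ and
\begin{equation}\label{ode}
v''+D(1-e^{2\sigma})v'=Av(1-\theta),\qquad v(-\infty)=0,\quad v(+\infty)=:\ell\in(0,1].
\end{equation}

\begin{lemma}\label{profile}
We have $\theta\to\cosh^{-2}\sigma$ uniformly on $\IR$. Moreover, for fixed $\nu>0$ and large $a$,
\begin{equation}\label{key}
(p-1)A\theta+4aY\le2(1+\nu)a\,e^{2\sigma}\qquad\mbox{on }\IR .
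\end{equation}
\end{lemma}

\begin{proof}
Critical points of $v$ are strict maxima where $v>1$ and strict minima where $v<1$. A minimum after the second crossing would force $v'\to\infty$. So $v$ first increases and then decreases. The function
\[ H=\tfrac12v'^2-\tfrac A2v^2\big(1-\tfrac2{p+1}\theta\big) \]
satisfies $H'=D(e^{2\sigma}-1)v'^2$ and $H(-\infty)=0>H(+\infty)$. Hence $H<0$, with minimum at $\sigma=0$. This gives
\begin{equation}\label{upper}
v\le\sqrt e,\qquad Y^2+\theta\le1+o(1)\qquad\mbox{on }\IR .
\end{equation}

Fix $R\ge1$ and $\alpha\in(0,\frac12)$. We claim that, for a small fixed $\delta<1/e$ and $J=\{v\ge\delta\}$,
\begin{equation}\label{lower}
|v'|/v\ge(1-\alpha)\sqrt{A(1-\theta)}\qquad\mbox{on }(-\infty,R]\setminus J .
\end{equation}
Let $\Gamma^2=A(1-\theta)$ at a given point of this set, so that $\Gamma^2\ge a\log(1/\delta)$ for large $a$. Move from this point in the direction in which $v$ decreases. By (\ref{ode}), the positive function $z=|v'|/v$ satisfies $\dot z\le z^2+C_R\sqrt a\,z-\Gamma^2$ for unit time. If $\delta$ is small, then $C_R\sqrt a\le\alpha\Gamma/2$. If $z<(1-\alpha)\Gamma$ initially, then $\dot z\le-\alpha\Gamma^2/2$ from then on, and $z$ vanishes in less than unit time. This proves (\ref{lower}).

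Next we show that the interval $J$ shrinks to $\{0\}$. Suppose first that its distance to $0$ stays bounded below along a sequence. Then (\ref{lower}) gives $v(0)\le e^{-\sqrt a/C}$, so the total variation of $H$ is at most $Av(0)^2\to0$. Consequently $v'^2\ge\frac A{4(a+1)}-o(1)\ge1$ where $\frac12\le v\le1$. Thus $\int_Jv'^2\ge\frac12$, and $\int_J|H'|$ is bounded below, a contradiction. So ${\rm dist}(0,J)\to0$.

On $J$, the function $v-1$ solves a linear equation with the damping of (\ref{ode}) and with potential $Av(\theta-1)/(v-1)\ge\delta a$. Near $\sigma=0$ the damping is $O(|\sigma|\sqrt a)$. Since $v-1$ has only two zeros, Sturm's theorem shows that $J$ meets a small fixed neighborhood of $0$ in a set of length $O(a^{-1/2})$. Hence $J$ shrinks to $\{0\}$. Note that $\theta\to1$ on $J$.

By (\ref{upper}), $\theta$ is uniformly Lipschitz, and any limit $\theta_\infty$ satisfies $\theta_\infty(0)=1$ and $|\theta_\infty'|\le2\theta_\infty\sqrt{1-\theta_\infty}$. Thus $\theta_\infty\ge\cosh^{-2}\sigma$. By (\ref{lower}), the derivative $Y/\sqrt{1-\theta}$ of ${\rm artanh}\sqrt{1-\theta}$ has modulus at least $1-\alpha$ on $(-\infty,R]\setminus J$. Thus $\theta_\infty\le\cosh^{-2}((1-\alpha)\sigma)$ for $\sigma\le R$. As $\alpha$ and $R$ are arbitrary and the tails of $\theta$ are monotone, the first assertion follows.

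Now (\ref{upper}) and (\ref{lower}) give $Y\to\tanh\sigma$ uniformly on $(-\infty,1]$. The left side of (\ref{key}) equals $2a(\theta+2Y+o(1))$. It is negative for $\sigma\le-1$, and at most $2a(2+o(1))$ for $\sigma\ge1$. For $|\sigma|\le1$ we use $1-t^2+2t\le\frac{1+t}{1-t}$ with $t=\tanh\sigma$.
\end{proof}

Fix $\nu>0$ with $\frac{2(1+\nu)}{2+\eps}+\nu<1$, and put $k=(1+\nu)a/D$ and $j=\nu a$. Then
\begin{equation}\label{gap}
2k+j<a .
\end{equation}
This is where the assumption $N\ge4q+\eps$ is used.

\emph{A peaking solution.} Write $r=|x|$. For $t<0$ let $U=|t|^{-a/2}w(x/\sqrt{|t|})$. It solves $U_t-\Delta U=U^p$, and $U(x,0)=\ell A^{a/2}r^{-a}$. By Lemma \ref{profile}, $\ell^{p-1}\to0$. Hence $A-\frac a2\ge A\ell^{p-1}$, so that $\ell A^{a/2}(r^2+t)^{-a/2}$ is a supersolution for $t>0$. Monotone iteration therefore continues $U$ to $t>0$ below it.

The function $U$ is positive and smooth except at $(0,0)$, where it tends to $+\infty$. It is radial, and $U\le Cr^{-a}$. By the strong maximum principle and Hopf's lemma, $U_r<0$ for $r>0$ and $U_{rr}(0,t)<0$ for $t\ne0$.

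Let $V=pU^{p-1}$, and $G=|t|^{-k}r^{-2}U$ for $t<0$. A computation and (\ref{key}) give
\begin{equation}\label{super}
\frac{G_t-\Delta G-VG}G=\frac k{|t|}-\frac{(p-1)A\theta+4aY+4-2D}{r^2}\ge0 .
\end{equation}
Lemma \ref{profile} also provides a constant $K$ such that $V\le\nu a^2r^{-2}$ outside $\Pi=\{t<0,\ r^2\le K|t|\}$. Since $j(N-2-j)\ge\nu a^2$, we have
\begin{equation}\label{adj}
(\Delta+V)\,r^{-j}\le V\,r^{-j}\,\mathbf 1_\Pi .
\end{equation}

\emph{The advection.} By scaling we may take $\Omega=B_\rho$ with $\rho$ small. Then $-\Delta u_0=f(u_0)$ has a radial Dirichlet solution with $f'(u_0)<\lambda_1(B_\rho)$. Call a smooth radial function $\varphi$ \emph{admissible} if $\varphi_r<0$ for $r>0$, $\varphi_{rr}(0)<0$, and $\varphi=u_0$ for $r\ge\rho/2$. We construct $\bar u$, smooth except at $(0,0)$ and admissible for $t\ne0$, such that
\begin{itemize}
\item[(i)] $\bar u=U-1$ on some cylinder $B_{\rho_1}\times[-t_1,t_1]$;
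\item[(ii)] $\bar u=u_0$ for $|t|\ge T_1$, for some $T_1$;
\item[(iii)] $\bar u_t-\Delta\bar u=f(\bar u)$ at $x=0$, for all $t\ne0$.
\end{itemize}
For small $|t|$ take $\bar u=\chi\,(U-1)+(1-\chi)u_0$, where $\chi(x)$ is a radially nonincreasing cutoff with small support. Next extend $\mu(t)=\bar u(0,t)$ smoothly to all $t\ne0$, so that $\mu\ge u_0(0)$, $\mu'<f(\mu)$, and $\mu=u_0(0)$ for large $|t|$. This is possible because $\mu$ may increase as slowly as we like. Locally in $t$ there are smooth families of admissible functions with $\varphi(0)=\mu$ and $\Delta\varphi(0)=\mu'-f(\mu)<0$. These conditions are convex, so a partition of unity in $t$ completes the construction.

Define
\[ c=\big(f(\bar u)+\Delta\bar u-\bar u_t\big)\frac{x}{r\,\bar u_r}. \]
This field vanishes near $(0,0)$, for $r\ge\rho/2$, and for $|t|\ge T_1$. It is smooth at $x=0$ by (iii) and admissibility. For $T>2T_1+1$, extend $\bar u$ and $c$ periodically from $[-T/2,T/2]$. Then $\bar u$ solves $(T)_1$ away from the points $(0,nT)$, $n\in\mathbb Z$.

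The next lemma plays the role of the Brezis--V\'azquez criterion \cite{BV} for singular extremal solutions.

\begin{lemma}\label{none}
If $T$ is large, then $(T)_1$ has no smooth solution.
\end{lemma}

\begin{proof}
Otherwise there is a minimal one, $u_1$, and $u_1\le\bar u$ by comparison. The function $z=\bar u-u_1\ge0$ is periodic and unbounded. By convexity,
\[ z_t-\Delta z+c\cdot\nabla z\le f'(\bar u)z \]
away from the singular points. Let $z_0=\|z(\cdot,-T_1)\|_\infty>0$. The constants below do not depend on $T$.

We have $z(\cdot,-t_1)\le Cz_0$. For $r\ge\rho_1$ and $-t_1\le t<0$, the functions $c$, $f'(\bar u)$ and $|\nabla G|/G$ are bounded. By (\ref{super}), $e^{Ct}G$ is therefore a supersolution for $-t_1\le t<0$. It is infinite at $x=0$, so $z\le Cz_0G$ for these times.

Let $I(t)=\int_{B_\rho}z\,r^{-j}dx$. Since $z\le Cr^{-a}$, the function $I$ is continuous at $t=0$. For $0<|t|<t_1$, (\ref{adj}) and $V\le Cr^{-2}$ give
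\[ I'\le CI+Cz_0|t|^{-k}\int_{r^2\le K|t|}r^{-4-a-j}dx\le CI+Cz_0|t|^{-1+(a+D-j-2k)/2}. \]
By (\ref{gap}) the last term is integrable. Hence $I(t_1)\le Cz_0$, and parabolic smoothing gives $\|z(\cdot,T_1+1)\|_\infty\le Cz_0$.

On $[T_1,T-T_1]$ we have $c=0$ and $f'(\bar u)<\lambda_1(B_\rho)$, so $z$ decays at a fixed exponential rate $\delta>0$. Periodicity gives $z_0\le Ce^{-\delta T}z_0$, which is false for large $T$.
\end{proof}

To finish, we use the concave truncation of \cite{BCMR}. For $0<\lambda<1$, the function $\Theta(s)=(1-\lambda+\lambda s^{1-p})^{-1/(p-1)}$ is bounded, increasing and concave on $[1,\infty)$. It satisfies $\Theta(1)=1$ and $\Theta'(s)s^p=\lambda\Theta(s)^p$. So $\Theta(1+\bar u)-1\le\bar u$ is continuous and bounded, and it is a supersolution of $(T)_\lambda$ for $t\notin T\mathbb Z$. It dominates the evolution started from rest. Hence $u_\lambda$ exists and $u_\lambda\le\bar u$.

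By Lemma \ref{none}, $\lambda^*=1$. If $u^*$ were bounded, it would be a smooth solution of $(T)_1$. So $u^*$ is unbounded, and since $u^*\le\bar u$, it is singular exactly at the points $(0,nT)$. \qed

\begin{remark}\rm
Theorem \ref{counter} shows that the bound $N\le4q$ is sharp only in the limit $p\to1$. We do not know what happens for MEMS when $3\le N\le7$, or for the exponential when $5\le N\le9$. We also leave open whether the field in Theorem \ref{counter} can be chosen divergence free, and whether Theorem \ref{main} holds up to the boundary without the additional hypotheses.
\end{remark}

\end{document}
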